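\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{remq}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Be}{\mathcal{B}_e}
\newcommand{\Te}{\mathcal{T}_e}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Wh}{\operatorname{Wh}}
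\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}

\title{Hochschild and Poisson cohomology of finite W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute, in every degree, the Poisson cohomology of an arbitrary Slodowy slice and the Hochschild cohomology of the finite W-algebra that quantizes it. Both are free over the center, and both are expressed through the Weyl group action on the cohomology of a torus bundle over the Springer fiber. The proof rests on a reduction to differential operators on the Cartan subalgebra and on a Duflo isomorphism for W-algebras. As an application, we determine the finite W-algebras of simple Lie algebras for which the two Whitehead lemmas hold.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $\g$ be a complex semisimple Lie algebra with Cartan subalgebra $\h$ and Weyl group $W$, and let $e\in\g$ be nilpotent. The Slodowy slice $S\subset\g$ is an affine space transverse to the orbit of $e$. It carries a Poisson structure, which is quantized by the finite W-algebra $A=U(\g,e)$ \cite{Pr} \cite{GG}. The Poisson center of $\C[S]$ and the center of $A$ are both isomorphic to $Z=\C[\h]^W$.

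Derivations, deformations and traces of these two algebras are governed by the Poisson (co)homology of $S$ and by the Hochschild (co)homology of $A$. For the two extreme orbits these groups are classical. If $e=0$, then $A=U(\g)$ and
\[
\HH^\bullet(A)\cong\HP^\bullet(S)\cong H^\bullet(\g)\otimes Z.
\]
In particular, the Whitehead lemmas give vanishing in degrees one and two. If $e$ is regular, then $A=Z$ and both cohomologies consist of all polyvector fields on $\h/W$.

For a general $e$, the closest earlier result is due to Etingof and Schedler \cite{ES}. Using the presentation of the Springer $D$-module by Hotta and Kashiwara \cite{HK}, they proved that $\HP_0(S)$ and $\HH_0(A)$ are free $Z$-modules on the top cohomology of the Springer fiber $\Be$. The grading of the first and the filtration of the second were found by Bellamy and Schedler \cite{BS}. In higher degrees, \cite{ES} treats the central quotients. It computes their Poisson--de Rham homology, which is in general different from Poisson homology, and their Hochschild homology at a generic central character; for $e=0$ see also Soergel \cite{So}. To our knowledge, the higher groups of $S$ and $A$ themselves have not been determined for general $e$.

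In this article we determine all of them. The answer involves the restriction $\Te\to\Be$ of the torus bundle $G/N\to G/B$ over the flag variety. Its cohomology is a representation of $W$. Writing $\delta\in\C[\h]$ for the product of the positive roots and $n=\dim S$, we prove:

\begin{thm*}[\ref{main theorem}]
For every nilpotent element $e$ and every $j$, there are isomorphisms of $Z$-modules
\[
\HH^j(A)\cong\HH_{n-j}(A)\cong\HP_{n-j}(S)\cong\HP^j(S)\cong\left(\delta^{-1}\C[\h]\otimes H^j(\Te)\right)^W.
\]
In particular, these modules are free of rank $\dim H^j(\Te)$.
\end{thm*}

The last isomorphism also respects products and gradings. The formula is effective, because $H^\bullet(\Te)$ is the Koszul homology of $H^\bullet(\Be)$ with respect to the Chern classes of the bundle. Its case $j=n$ is the description of $\HP_0(S)$ and $\HH_0(A)$ quoted above. For simple $\g$ and non-regular $e$, the cases $j=1,2$ show that every derivation of $A$ is inner, and that $A$ is rigid outside a short list of orbits.

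The proof has two parts. In the first one we realize $\HP^\bullet(S)$ as the invariant part of a Gauss--Manin system on $\g$. By the theorem of Levasseur and Stafford on the Harish-Chandra homomorphism, it is then a module over $D(\h)^W$, and this forces it to be determined by its restriction to the regular semisimple locus. The link between such modules and Springer theory goes back to \cite{HK} and to Wallach \cite{Wa}.

In the second part we express $\HH_\bullet(A)$ through a $D$-module on the group, and we move this module to the Lie algebra by the exponential map. For $e=0$ this is the mechanism behind the Duflo isomorphism \cite{Du}, see \cite{PT} for its cohomological form. The passage from the group to the slice by the exponential map and the Fourier transform follows the treatment of generalized Gelfand--Graev characters of finite groups by Kawanaka \cite{Ka} and Lusztig \cite{Lu}.

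\subsection{Organization of the paper}

Section \ref{Section 2} fixes the notation and states the results that we import. In Section \ref{Section 3} we introduce the bundle $\Te$ and describe its cohomology, and in Section \ref{Section 4} we compute the Poisson cohomology of $S$.

In Section \ref{Section 5} we state the comparison between $A$ and $S$, Proposition \ref{main proposition}, whose proof occupies the appendix. In Section \ref{Section 6} we deduce that $A$ is Calabi--Yau and assemble Theorem \ref{main theorem}. The last section contains the Whitehead lemmas and some explicit computations.

\section{Definitions and notation}
\label{Section 2}

\subsection{Lie-theoretic data}

We work over $\C$. All our $D$-modules are left modules on affine varieties, and we identify them with their global sections. For direct images and the Riemann--Hilbert correspondence we refer to \cite{HTT}.

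Let $G$ be the adjoint group of $\g$ and $B=TN$ a Borel subgroup, with Lie algebra $\mathfrak b=\h\oplus\mathfrak n$. Set $r=\dim\h$, $\h^\circ=\{\delta\neq0\}\subset\h$ and $U=U(\g)$. We identify $\g^*$ with $\g$ by the Killing form. The Harish-Chandra and Chevalley isomorphisms identify the center of $U$, the algebra $\C[\g]^G$ and the algebra $\C[\h]^W$, and we denote all three by $Z$.

\subsection{Slodowy slices}

Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$, with $h=f=0$ if $e=0$. Let $\g=\bigoplus_i\g(i)$ be the grading by the eigenvalues of $\ad h$ and $\gamma:\C^\times\to G$ the corresponding cocharacter. The Slodowy slice is
\[
S=e+\ker(\ad f),\qquad n=\dim S.
\]
The variety $X=G\times S$ is a symplectic subvariety of $T^*G=G\times\g$, see \cite{Lo}. The action of $G$ by left translations is free and Hamiltonian, with moment map
\[
a:X\to\g,\qquad a(g,x)=\Ad(g)x.
\]
In particular $a$ is smooth. The Poisson structure of $S$ is, up to a sign that plays no role, the one of the quotient $X/G$. For $\varphi\in\C[S]$, we write $H_\varphi$ for the Hamiltonian vector field of its pullback to $X$.

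The Kazhdan action of $\C^\times$ on $X$ is
\[
t\cdot(g,x)=\left(g\gamma(t),\,t^2\Ad(\gamma(t))^{-1}x\right).
\]
It commutes with $G$, scales both $a$ and the symplectic form by $t^2$, and contracts $S$ to $e$. Hence $\C[S]$ is a polynomial algebra with generators of positive degree and a bracket of degree $-2$. Accordingly, linear functions on $\g$ and $\h$ are given degree $2$.

\subsection{Finite W-algebras}

Let $\chi=(e,-)\in\g^*$, choose a Lagrangian subspace $\mathfrak l\subset\g(-1)$ for the form $\chi([-,-])$, and set
\[
\m=\mathfrak l\oplus\bigoplus_{i\leq-2}\g(i),\qquad m=\dim\m,\qquad Y=e+\m^\perp.
\]
Then $\dim\g=n+2m$, and $\chi$ restricts to a character of $\m$. Let $M\subset G$ be the unipotent subgroup with Lie algebra $\m$.

A left $U$-module $V$ is called \emph{Whittaker} if the operators $\xi-\chi(\xi)$, $\xi\in\m$, are locally nilpotent on it. Their joint kernel is denoted by $\Wh(V)$. The finite W-algebra is
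\[
A=\operatorname{End}_U(Q)^{op}=\Wh(Q),\qquad Q=U\otimes_{U(\m)}\C_\chi.
\]
Thus $Q$ is a $(U,A)$-bimodule, and the action of $Z$ on $Q$ defines a map from $Z$ to the center of $A$.

\begin{thm}[\cite{Pr}, \cite{GG}]
\label{GG theorem}
The following holds:
\begin{enumerate}
\item The adjoint action gives an isomorphism $M\times S\to Y$.
\item The algebra $A$ has a nonnegative exhaustive filtration with $[F_iA,F_jA]\subset F_{i+j-2}A$, such that $\gr A\cong\C[S]$ as graded Poisson algebras. The map $Z\to A$ is filtered, and its associated graded map is the restriction $\C[\g]^G\to\C[S]$.
\item (Skryabin) The functor $Q\otimes_A-$ is an equivalence from left $A$-modules to Whittaker modules, with inverse $\Wh$. In particular, $Q$ is faithfully flat over $A$.
\end{enumerate}
\end{thm}

\subsection{Poisson homology and cohomology}

The Poisson cohomology $\HP^\bullet(S)$ is the cohomology of the complex of polynomial polyvector fields with the Lichnerowicz differential. The Poisson homology $\HP_\bullet(S)$ is the homology of the complex of forms $\Omega^\bullet(S)$ with the differential $\partial$ of \cite{Br}. Both complexes are $Z$-linear.

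\begin{lma}
\label{unimodular}
Contraction with a constant volume form $\vol$ on $S$ induces isomorphisms of $Z$-modules $\HP^j(S)\cong\HP_{n-j}(S)$. In particular $\partial(\vol)=0$.
\end{lma}
\begin{proof}
This is true whenever the Hamiltonian vector fields preserve $\vol$, see \cite{Xu}. The Liouville form of $X$ is $G$-invariant and nowhere zero, so it is a constant multiple of $dg\wedge\vol$. The field $H_\varphi$ preserves it. Being $G$-invariant, $H_\varphi$ is the sum of the Hamiltonian field of $\varphi$ on $S$ and of a left invariant field on $G$ depending on $x\in S$. The second summand has zero divergence because $G$ is unimodular, and hence so does the first.
\end{proof}

\subsection{Invariant differential operators}

Let $\tau:\g\to D(\g)$ be the derivative of the action of $G$ on $\C[\g]$.

\begin{thm}[\cite{HC1}, \cite{Wa}, \cite{LS1}, \cite{LS2}]
\label{LS theorem}
There is a homomorphism $\HC:D(\g)^G\to D(\h)^W$ such that
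\[
(u\varphi)|_{\h^\circ}=\delta^{-1}\HC(u)\left(\delta\cdot\varphi|_{\h^\circ}\right)
\]
for every locally defined holomorphic function $\varphi$ killed by $\tau(\g)$. It is the Chevalley isomorphism both on invariant functions and on invariant operators with constant coefficients. It is surjective, and its kernel is $(D(\g)\tau(\g))^G$.
\end{thm}

A $D(\g)$-module $V$ is a $\g$-module through $\tau$, and $D(\g)^G$ acts on its Lie algebra homology and cohomology.

\begin{lma}
\label{homotopy}
The kernel of $\HC$ acts by zero on $H^\bullet(\g,V)$ and on $H_\bullet(\g,V)$.
\end{lma}
\begin{proof}
Since $H_k(\g,V)\cong H^{\dim\g-k}(\g,V)$ naturally in $V$, it is enough to treat cohomology. Let $\xi_i$ be a basis of $\g$ and $c^i$ the dual basis. As $G$ is reductive, an element of the kernel can be written as $u=\sum_iu_i\tau(\xi_i)$ with $\sum_iu_i\otimes\xi_i$ invariant. On the complex $\Lambda^\bullet\g^*\otimes V$ we have the Cartan formula
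\[
d\iota_\xi+\iota_\xi d=\tau(\xi)-\sum_kc^k\iota_{[\xi,\xi_k]}.
\]
Therefore $\kappa=\sum_iu_i\iota_{\xi_i}$ satisfies
\[
d\kappa+\kappa d=u+\sum_{i,k}c^k\left([\tau(\xi_k),u_i]\,\iota_{\xi_i}+u_i\,\iota_{[\xi_k,\xi_i]}\right),
\]
and the last sum vanishes by invariance.
\end{proof}

\section{Torus bundles over Springer fibers}
\label{Section 3}

\subsection{Definitions and first results}

Consider the variety
\[
\cP=\{(gN,x)\in G/N\times S\mid\Ad(g)^{-1}x\in\mathfrak b\}
\]
and the map $\theta:\cP\to\h=\mathfrak b/\mathfrak n$ sending $(gN,x)$ to the class of $\Ad(g)^{-1}x$. The torus $T$ acts freely on $\cP$, and $\widetilde S=\cP/T$ is the preimage of $S$ in the Grothendieck resolution. The fiber of $\widetilde S\to S$ over $e$ is the Springer fiber $\Be$, which is connected of dimension $(n-r)/2$.

\begin{defn}
We denote by $\Te$ the fiber of $\cP\to S$ over $e$. It is a principal $T$-bundle over $\Be$.
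\end{defn}

By Slodowy \cite{Sl}, the map $\widetilde S\to\h$ is a topologically trivial fibration, and restriction gives an isomorphism $H^\bullet(\widetilde S)\cong H^\bullet(\Be)$. Both properties pass to the principal bundle, the first because $\h$ is contractible and the second by the Leray spectral sequence. Thus $\theta$ is topologically trivial and
\begin{equation}
\label{constant system}
H^\bullet(\Te)\cong H^\bullet(\cP)\cong H^\bullet(\theta^{-1}(z))\qquad\text{for all }z\in\h.
\end{equation}

\subsection{The action of the Weyl group}

Set $X^\circ=a^{-1}(\h^\circ)$. For $z\in\h^\circ$, the group $N$ acts simply transitively on $z+\mathfrak n$. Hence the map $(g,x)\mapsto(g^{-1}N,x)$ is an isomorphism
\[
X^\circ\cong\theta^{-1}(\h^\circ)
\]
over $\h^\circ$. By \eqref{constant system}, the cohomology groups of the fibers of $X^\circ\to\h^\circ$ form a constant local system with space of global sections $H^\bullet(\Te)$.

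The normalizer $\widetilde W$ of $T$ acts on $X^\circ$ by left translations, covering the action of $W$ on $\h^\circ$. The connected group $T$ acts trivially on the cohomology of the fibers. So the local system is $W$-equivariant, and $W$ acts on $H^\bullet(\Te)$ by ring automorphisms.

The same construction for $X^\circ/T$ gives an action on $H^\bullet(\Be)$. This is the Springer action, normalized so that $H^0$ is trivial. Indeed, the latter comes from an action on the direct image of the constant sheaf of the Grothendieck resolution, which extends the action by deck transformations over the regular semisimple locus \cite{BM}.

\subsection{Koszul homology}

Let $c:\h^*\to H^2(\Be)$ be the Chern class map of the bundle $\Te$. It defines a $W$-equivariant Koszul differential
\[
H^p(\Be)\otimes\Lambda^q\h^*\to H^{p+2}(\Be)\otimes\Lambda^{q-1}\h^*,
\]
whose homology in bidegree $(p,q)$ we denote by $K^{p,q}$.

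\begin{propn}
\label{Koszul}
There is an isomorphism of $W$-modules $H^j(\Te)\cong\bigoplus_{p+q=j}K^{p,q}$.
\end{propn}
\begin{proof}
The Leray spectral sequence of $\Te\to\Be$ has $E_2^{p,q}=H^p(\Be)\otimes\Lambda^q\h^*$, and $d_2$ is the Koszul differential. The restriction maps identify it with the spectral sequence of the $T$-bundle $\theta^{-1}(z)$, for every $z$. Over $\h^\circ$ the latter form a $W$-equivariant spectral sequence of constant local systems, so the former is $W$-equivariant.

It is also a spectral sequence of mixed Hodge structures \cite{PS}. By \cite{DLP}, the group $H^p(\Be)$ is pure of weight $p$, and it vanishes for odd $p$. Hence $E_k^{p,q}$ is pure of weight $p+2q$, while the target of $d_k$ has weight $p+2q+2-k$. It follows that $d_k=0$ for $k\geq3$.
\end{proof}

\begin{eg}
\label{extreme cases}
If $e=0$, then $X^\circ=G\times\h^\circ$, so $H^\bullet(\Te)=H^\bullet(G)$ with the trivial action of $W$. If $e$ is regular, then $\Be$ is a point and $H^j(\Te)=\Lambda^j\h^*$.
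\end{eg}

\section{Poisson cohomology of Slodowy slices}
\label{Section 4}

\subsection{The Gauss--Manin system of the moment map}

Let $\Omega^\bullet_a$ be the relative algebraic de Rham complex of the smooth map $a:X\to\g$, and set $\cH^j=H^j(\Omega_a^\bullet)$.

\begin{lma}
\label{de Rham model}
There is an isomorphism of $Z$-algebras $(\cH^\bullet)^G\cong\HP^\bullet(S)$. On $(\cH^j)^G$ it lowers the Kazhdan degree by $2j$.
\end{lma}
\begin{proof}
Since $a$ is the moment map, $\ker da$ is the symplectic orthogonal of the $G$-orbits, which are the fibers of $X\to S$. Hence $d\varphi\mapsto H_\varphi$ is an equivariant isomorphism from the pullback of $T^*S$ to $\ker da$. It identifies an invariant relative $j$-form $\alpha$ with the polyvector field
\[
(\varphi_1,\dots,\varphi_j)\mapsto\alpha(H_{\varphi_1},\dots,H_{\varphi_j}).
\]
This identification is $Z$-linear and multiplicative. Because $[H_\varphi,H_\psi]=H_{\{\varphi,\psi\}}$, it turns the de Rham differential into the Lichnerowicz differential. It lowers the degree by $2j$ since the symplectic form has degree $2$. Finally, taking $G$-invariants is exact.
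\end{proof}

The space $\cH^j$ is a $D(\g)$-module: a vector field on $\g$ acts by the Lie derivative along any of its lifts to $X$. Up to a shift of the index, the $\cH^j$ are the cohomology modules of the direct image $a_+\mathcal O_X$. A lift of $\tau(\xi)$ is provided by the action of $G$ on $X$, so $(\cH^j)^G$ is the joint kernel of $\tau(\g)$. By Theorem \ref{LS theorem} and Lemma \ref{de Rham model}, we obtain:

\begin{cor}
\label{action}
The $Z$-module structure of $\HP^j(S)$ extends to an action of $D(\h)^W$. The invariant operators with constant coefficients and without constant term act locally nilpotently.
\end{cor}
\begin{proof}
Only the last claim needs a proof. The action is compatible with the Kazhdan grading, and these operators lower the degree. The degrees occurring in $\HP^j(S)$ are bounded below, because $\C[S]$ is nonnegatively graded.
\end{proof}

\subsection{The regular semisimple locus}

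From now on we place $H^j(\Te)$ in Kazhdan degree $-2j$.

\begin{lma}
\label{generic}
There is an isomorphism of graded $Z$-algebras
\[
\HP^\bullet(S)[\delta^{-2}]\cong\left(\C[\h^\circ]\otimes H^\bullet(\Te)\right)^W,
\]
under which $u\in D(\h)^W$ acts by $\delta^{-1}u\delta\otimes1$.
\end{lma}
\begin{proof}
The open subset of $\g$ where $\delta^2\in Z$ is invertible is $G\times_{\widetilde W}\h^\circ$. Hence restriction to $X^\circ$ identifies $(\Omega_a^\bullet)^G[\delta^{-2}]$ with the $\widetilde W$-invariants in the relative de Rham complex of $X^\circ\to\h^\circ$. This map is a topologically trivial fibration. By the Riemann--Hilbert correspondence, its relative de Rham cohomology is the trivial connection $\C[\h^\circ]\otimes H^\bullet(\Te)$. The group $\widetilde W$ acts on it through $W$, as in Section \ref{Section 3}, and this gives the isomorphism.

The flat sections come from classes in $H^\bullet(X^\circ)$, on which the connected group $\C^\times$ acts trivially. Together with the shift in Lemma \ref{de Rham model}, this proves the claim about gradings.

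Near a point of $\h^\circ\subset\g$, an invariant section of $\cH^j$ has the form $\sum_k\varphi_ks_k$, where the $s_k$ are a basis of flat sections and the holomorphic functions $\varphi_k$ are killed by $\tau(\g)$. A differential operator acts on the coefficients $\varphi_k$ only. So the last claim is the formula of Theorem \ref{LS theorem}.
\end{proof}

\subsection{Extension across the discriminant}

\begin{thm}
\label{Poisson theorem}
Localization is injective on $\HP^\bullet(S)$, and it induces an isomorphism of graded $Z$-algebras
\[
\HP^\bullet(S)\cong\left(\delta^{-1}\C[\h]\otimes H^\bullet(\Te)\right)^W\subset\left(\C[\h^\circ]\otimes H^\bullet(\Te)\right)^W.
\]
In particular, $\HP^j(S)$ is a free $Z$-module of rank $\dim H^j(\Te)$.
\end{thm}
\begin{proof}
The algebra $D(\h)\rtimes W$ is simple, so the functor $L\mapsto L^W$ is an equivalence from its modules to $D(\h)^W$-modules. By Corollary \ref{action}, we can write
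\[
\HP^j(S)=L^W,\qquad L=D(\h)\otimes_{D(\h)^W}\HP^j(S).
\]
Let $p$ be an invariant operator with constant coefficients and without constant term. It is locally nilpotent on $\HP^j(S)$, and $\ad p$ is locally nilpotent on $D(\h)$. Hence $p$ is locally nilpotent on $L$. For each $\xi\in\h$, a power of $\partial_\xi$ lies in the ideal of $\operatorname{Sym}(\h)$ generated by such operators. So $\partial_\xi$ is locally nilpotent on $L$ too. Kashiwara's lemma, applied to the Fourier transform of $L$, now gives
\[
L=\C[\h]\otimes E,
\]
where the $W$-module $E$ is the joint kernel of the $\partial_\xi$. In particular, $\HP^j(S)$ is torsion free over $Z$ and embeds in its localization.

Compose this embedding with the isomorphism of Lemma \ref{generic} and with multiplication by $\delta$. The result is an embedding of $D(\h)^W$-modules
\[
L^W\hookrightarrow(L')^W,\qquad L'=\C[\h^\circ]\otimes H^j(\Te)\otimes\sgn,
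\]
where $D(\h)$ acts on the first factor of $L'$ in the usual way. It comes from an embedding $L\hookrightarrow L'$ of $D(\h)\rtimes W$-modules. The subspace $E$ is sent to the joint kernel of the $\partial_\xi$ in $L'$, which is $H^j(\Te)\otimes\sgn$.

By Chevalley's theorem, $L^W$ has rank $\dim E$ over $Z$, while by Lemma \ref{generic} this rank is $\dim H^j(\Te)$. Therefore $E=H^j(\Te)\otimes\sgn$, and the image of $L$ is $\C[\h]\otimes H^j(\Te)\otimes\sgn$. Taking invariants and dividing by $\delta$, we get the formula. Freeness follows again from Chevalley's theorem.
\end{proof}

\begin{eg}
For $e=0$, the theorem and Example \ref{extreme cases} give $Z\otimes H^\bullet(G)$, since every anti-invariant polynomial is divisible by $\delta$. For regular $e$ they give $(\delta^{-1}\C[\h]\otimes\Lambda^\bullet\h^*)^W$. This is the algebra of polyvector fields on $\h/W$, pulled back to $\h^\circ$. So the poles along the root hyperplanes do occur.
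\end{eg}

\section{Main technical result}
\label{Section 5}

We now relate $A$ to $S$. Both sides will be written as the homology of $\g$ with coefficients in a $D$-module, which lives on $G$ in the first case and on $\g$ in the second.

\subsection{Two modules of Whittaker type}

For $\xi\in\g$, let $\xi^R$ and $\xi^L$ be the right and left invariant vector fields on $G$. A $D(G)$-module is a $U$-bimodule by
\[
\xi\cdot v=-\xi^Rv,\qquad v\cdot\xi=-\xi^Lv,
\]
and the adjoint action $\xi\cdot v-v\cdot\xi$ is given by the vector fields of conjugation. In the same way, a $D(M)$-module $L$ is a $U(\m)$-bimodule.

Let $\iota:M\to G$ be the inclusion. Both groups are unimodular, and $D(G)=\C[G]\otimes U$ for either family of invariant vector fields. Hence there are natural isomorphisms
\begin{equation}
\label{induction}
\iota_+L\cong U\otimes_{U(\m)}L,\qquad\iota_+L\cong L\otimes_{U(\m)}U
\end{equation}
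of $(U,U(\m))$-bimodules and of $(U(\m),U)$-bimodules respectively. If $\Delta_1$ is the delta module of $M$ at the identity, then $\iota_+\Delta_1$ is the regular bimodule $U$.

\begin{defn}
Let $\mathcal E$ be the rank one connection $\C[M]\exp(-\chi\circ\log)$ on $M$, and set $\Gamma=\iota_+\mathcal E$. Let $\Gamma_0$ be the direct image of the connection $\C[\m]\exp(-\chi)$ under the inclusion $\m\to\g$.
\end{defn}

We let $\g$ act on $\Gamma$ by the adjoint action, and $Z\subset U$ by left multiplication. On $\Gamma_0$, we let $\g$ act through $\tau$, and $Z=\operatorname{Sym}(\g)^G$ through $\xi\mapsto-\partial_\xi$. The bimodule $\Gamma$ is a twist by $\chi$ of the semiregular bimodule of \cite{Vo}.

\subsection{A Duflo isomorphism}

\begin{propn}
\label{main proposition}
For every $i$, there are isomorphisms of $Z$-modules
\[
\HH_i(A)\cong H_{i+m}(\g,\Gamma)\cong H_{i+m}(\g,\Gamma_0)\cong\HP^{n-i}(S).
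\]
\end{propn}

The proof is given in the appendix.

\begin{remq}
For $e=0$ we have $\Gamma=U$ and $\Gamma_0=\operatorname{Sym}(\g)$, and the middle isomorphism is induced by the inverse of the Duflo map. For general $e$ we only assert $Z$-linearity, and we make no claim about cup products.
\end{remq}

\section{Hochschild cohomology of finite W-algebras}
\label{Section 6}

\subsection{Degeneration of the Brylinski spectral sequence}

The filtration of $A$ induces a filtration of its Hochschild complex, and hence of $\HH_\bullet(A)$.

\begin{lma}
\label{degeneration}
Taking symbols gives an isomorphism of graded $Z$-modules $\gr\HH_i(A)\cong\HP_i(S)$.
\end{lma}
\begin{proof}
The filtration is nonnegative and exhaustive, so we get a spectral sequence of graded $Z$-modules converging to $\gr\HH_\bullet(A)$. Its first page is $\Omega^\bullet(S)$, and it is spanned by the classes of antisymmetrized chains. The boundary of such a chain involves only commutators. Hence $d^1=0$, while $d^2$ is the Poisson differential $\partial$, see \cite{Br}. Thus the third page is $\HP_\bullet(S)$.

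By Lemma \ref{unimodular} and Theorem \ref{Poisson theorem}, this page is a free $Z$-module of finite rank. In particular $\gr\HH_\bullet(A)$ is finitely generated, so it has the same rank as $\HH_\bullet(A)$. By Proposition \ref{main proposition}, this is the rank of the third page.

Suppose that $d^k\neq0$ for some $k\geq3$, and take $k$ minimal. The image of $d^k$ is a nonzero submodule of a free module, so it has positive rank. Then the next page has strictly smaller rank, which is a contradiction.
\end{proof}

\subsection{The Calabi--Yau property}

Write $A^{en}=A\otimes A^{op}$.

\begin{lma}
\label{CY}
The bimodule $A$ has a finite resolution by free $A^{en}$-modules of finite rank, and $\mathbf{R}\mathrm{Hom}_{A^{en}}(A,A^{en})\cong A[-n]$. Consequently, $\HH^j(A)\cong\HH_{n-j}(A)$ as $Z$-modules.
\end{lma}
\begin{proof}
Write $\C[S]=\operatorname{Sym}(V)$ with $V$ graded. The Koszul bimodule resolution of $\C[S]$ lifts to a filtered resolution $P_\bullet\to A$ with $P_k=A^{en}\otimes\Lambda^kV$. It is filtered homotopy equivalent to the bar resolution. Thus $\HH_n(A)$, with its filtration, is the space of cycles in $A\otimes_{A^{en}}P_n=A\otimes\Lambda^nV$.

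By Lemmas \ref{unimodular} and \ref{degeneration}, some cycle has symbol $\vol$. Since $F_0A=\C$, this cycle is $1\otimes\vol$. Let $P^\vee$ be the dual complex of bimodules. The cycle condition says that the bimodule map $P_n^\vee\to A$ sending the generator to $1$ vanishes on the image of $P_{n-1}^\vee$. So it defines a map $P^\vee\to A[-n]$, which is filtered after a shift of the filtration. Its associated graded map is the augmentation of the dual Koszul complex, and hence it is a quasi-isomorphism.

Tensoring with $A$ over $A^{en}$ gives the last claim, as in \cite{VdB}. The isomorphism is $Z$-linear because $Z$ acts through this tensor factor.
\end{proof}

\subsection{The formula}

\begin{thm}
\label{main theorem}
For every nilpotent element $e\in\g$ and every $j$, there are isomorphisms of $Z$-modules
\[
\HH^j(A)\cong\HH_{n-j}(A)\cong\HP_{n-j}(S)\cong\HP^j(S)\cong\left(\delta^{-1}\C[\h]\otimes H^j(\Te)\right)^W.
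\]
These modules are free of rank
\[
\dim H^j(\Te)=\sum_{p+q=j}\dim K^{p,q}.
\]
\end{thm}
\begin{proof}
The first isomorphism is Lemma \ref{CY}. The next two follow from Proposition \ref{main proposition} and Lemma \ref{unimodular}, and the last one is Theorem \ref{Poisson theorem}. The formula for the rank is Proposition \ref{Koszul}.
\end{proof}

Let $d_1,\dots,d_r$ be the degrees of the basic invariants of $W$. For an irreducible representation $\sigma$, let $f_\sigma(t)$ be its graded multiplicity in the coinvariant algebra. We record Kazhdan degree $2k$ by $t^k$.

\begin{cor}
\label{Hilbert series}
The Hilbert series of $\HP^j(S)$ is
\[
\frac{t^{-j}}{\prod_{i}(1-t^{d_i})}\sum_\sigma[H^j(\Te):\sigma]\,f_\sigma(t^{-1}).
\]
\end{cor}
\begin{proof}
Let $\nu$ be the number of positive roots. The generators of $(\delta^{-1}\C[\h]\otimes\sigma)^W$ are counted by $t^{-\nu}f_{\sigma\otimes\sgn}(t)$. By Poincar\'e duality in the coinvariant algebra, this equals $f_\sigma(t^{-1})$.
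\end{proof}

\begin{remq}
In top degree, $H^n(\Te)=H^{n-r}(\Be)\otimes\sgn$. So the theorem gives
\[
\HH_0(A)\cong\HP_0(S)\cong\left(\C[\h]\otimes H^{n-r}(\Be)\right)^W,
\]
in agreement with \cite{ES} and \cite{BS}. The theorem concerns $A$ itself. It does not compute the Hochschild homology of the central quotients of $A$, which can be unbounded at singular central characters \cite{ES}.
\end{remq}

\section{Applications}

\subsection{Whitehead lemmas for finite W-algebras}

Let $\g$ be simple and $e$ non-regular. Lehn, Namikawa, Sorger and van Straten \cite{LNSS} proved that the restriction map $H^2(G/B)\to H^2(\Be)$, which is our map $c$, is an isomorphism except precisely in the following cases:
\begin{enumerate}
\item $e$ is subregular and $\g$ is of type $B$, $C$, $F_4$ or $G_2$;
\item $\g$ is of type $C$ and $e$ has two Jordan blocks;
\item $\g$ is of type $G_2$ and the orbit of $e$ has dimension $8$.
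\end{enumerate}

\begin{thm}
Let $\g$ be simple and $e$ non-regular.
\begin{enumerate}
\item Every derivation of $A$ is inner, and every Poisson vector field on $S$ is Hamiltonian.
\item The $Z$-modules $\HH^2(A)$ and $\HP^2(S)$ are free of rank $\dim H^2(\Be)-r$. They vanish if and only if $e$ is not in the list above. When they vanish, all formal deformations of the algebra $A$ and of the Poisson structure of $S$ are trivial.
\end{enumerate}
\end{thm}
\begin{proof}
The projective variety $\Be$ has positive dimension, so $c$ is nonzero on an ample class. Since $c$ is $W$-equivariant and $\h^*$ is irreducible, $c$ is injective. Hence $K^{0,q}=\Lambda^q(\ker c)=0$ for $q>0$. As $H^1(\Be)=0$, Proposition \ref{Koszul} gives
\[
H^1(\Te)=0,\qquad H^2(\Te)=\operatorname{coker}c.
\]
Now apply Theorem \ref{main theorem}. The last claim follows by removing the terms of a deformation one order at a time.
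\end{proof}

For regular $e$ the algebra $A$ is a polynomial ring in $r$ variables. So the first lemma always fails, and the second one fails as soon as $r\geq2$.

\subsection{Type A and subregular slices}

The Koszul complex of Section \ref{Section 3} computes $\operatorname{Tor}^{\C[\h]}_\bullet(H^\bullet(\Be),\C)$. Let $\beta_{q,k}$ be the graded Betti numbers of the $\C[\h]$-module $H^\bullet(\Be)$, with $\h^*$ and $H^2$ placed in degree one. Then Theorem \ref{main theorem} gives
\[
\operatorname{rank}_Z\HH^j(A)=\sum_{2k-q=j}\beta_{q,k}.
\]
For $\g$ of type $A$, the ring $H^\bullet(\Be)$ is the quotient of $\C[\h]$ by the ideal of De Concini and Procesi \cite{DP}. Thus the Hochschild cohomology of $A$ is read off from the minimal free resolution of this ideal.

\begin{eg}
Let $\g$ be simple and simply laced, and let $e$ be subregular. Then $H^\bullet(\Be)$ is the quotient of $\C[\h]$ by the square of the maximal ideal. Its $q$-th syzygy space is the Schur functor of $\h^*$ of shape $(2,1^{q-1})$, placed in degree $q+1$. Hence $\HH^0(A)=Z$, and the only other nonzero groups have
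\[
\operatorname{rank}_Z\HH^j(A)=(j-2)\binom{r+1}{j-1},\qquad3\leq j\leq r+2.
\]
\end{eg}

\begin{eg}
Let $e$ be subregular in type $G_2$. Then $H^2(\Be)=\h^*\oplus2\varepsilon$, where $\varepsilon$ is a character different from $1$ and $\sgn$. Set $\h'=\h^*\otimes\varepsilon$. Proposition \ref{Koszul} gives
\[
H^0(\Te)=1,\qquad H^2(\Te)=2\varepsilon,\qquad H^3(\Te)=1\oplus3\h',\qquad H^4(\Te)=\h^*\oplus2(\varepsilon\otimes\sgn).
\]
So $\HH^0(A),\dots,\HH^4(A)$ have ranks $1,0,2,7,4$.

This can be checked against the Euler characteristic. Put $x=t^{-1}$. We have $f_{\h^*}(x)=x+x^5$, $f_{\h'}(x)=x^2+x^4$ and $f_\varepsilon(x)=f_{\varepsilon\otimes\sgn}(x)=x^3$. By Corollary \ref{Hilbert series}, the sum of the Hilbert series of the $\HP^j(S)$ with weights $(-t)^j$ is
\[
\frac{x-3x^2+4x^3-3x^4+x^5}{(1-t^2)(1-t^6)}=\frac{(1-x)^3(1-x^2)}{(1-t^2)^3(1-t^3)}.
\]
The right hand side is the same sum for the complex of polyvector fields, because the coordinates of $S$ have Kazhdan degrees $4,4,4,6$.
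\end{eg}

\section*{Appendix: Proof of Proposition \ref{main proposition}}

We construct the three isomorphisms of $Z$-modules
\[
\HH_i(A)\cong H_{i+m}(\g,\Gamma)\cong H_{i+m}(\g,\Gamma_0)\cong\HP^{n-i}(S)
\]
from left to right.

\begin{proof}
\textbf{Step 1: the first isomorphism.} We start by showing that
\begin{equation}
\label{key}
\Gamma\Lotimes_UQ\cong Q[m]
\end{equation}
in the derived category of $(U,A)$-bimodules.

Let $D$ be the Weyl algebra in one variable $y$. In the exact sequence
\[
0\to D/Dy\xrightarrow{\ \cdot\,\partial_y\ }D/Dy\partial_y\to D/D\partial_y\to0,
\]
the operator $\partial_y$ acts bijectively on the middle term. So the connecting morphism $D/D\partial_y\to(D/Dy)[1]$ induces an isomorphism on de Rham cohomology. The variety $M$ is an affine space with origin at the identity. The exterior product of $m$ copies of this morphism is therefore a morphism $\mathcal O_M\to\Delta_1[m]$ with the same property. Tensoring it with $\mathcal E$, we obtain
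\[
\phi:\mathcal E\to\Delta_1[m].
\]

For a $D(M)$-module $L$, the Chevalley--Eilenberg complex computing $L\Lotimes_{U(\m)}\C_\chi$ is the de Rham complex of $L\otimes\mathcal E^{-1}$, shifted by $m$. Hence $\phi\Lotimes_{U(\m)}\C_\chi$ is an isomorphism.

Now $\iota_+\phi:\Gamma\to U[m]$ is a morphism in the derived category of $U$-bimodules. It induces a morphism $\Gamma\Lotimes_UQ\to Q[m]$ in the derived category of $(U,A)$-bimodules. By \eqref{induction}, we have naturally in $L$
\[
\iota_+L\Lotimes_UQ\cong\iota_+L\Lotimes_{U(\m)}\C_\chi\cong U\otimes_{U(\m)}\left(L\Lotimes_{U(\m)}\C_\chi\right).
\]
So this morphism is an isomorphism, which proves \eqref{key}.

Since $M$ is unipotent, the operators $\xi-\chi(\xi)$, $\xi\in\m$, are locally nilpotent on $\mathcal E$. By the second isomorphism in \eqref{induction}, the left $U$-module $\Gamma$ is Whittaker. Theorem \ref{GG theorem} gives $\Gamma\cong Q\otimes_AQ'$, where $Q'=\Wh(\Gamma)$ is an $(A,U)$-bimodule. Substituting in \eqref{key} and using Skryabin's equivalence again, we see that $Q'\Lotimes_UQ$ is concentrated in one degree, and that
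\[
Q'\Lotimes_UQ\cong A[m]
\]
as $A$-bimodules. By the cyclic invariance of Hochschild homology, we conclude that
\[
H_{i+m}(\g,\Gamma)=\HH_{i+m}(U,Q\Lotimes_AQ')\cong\HH_{i+m}(A,Q'\Lotimes_UQ)\cong\HH_i(A).
\]
On every term $Z$ acts through its action on $Q$, so the isomorphism is $Z$-linear.

\medskip\noindent
\textbf{Step 2: the second isomorphism.} Let $I\subset\C[\g]$ be the ideal of $\m$, and let $\widehat{\mathcal O}$ be the $I$-adic completion of $\C[\g]$. As $\m$ is a linear subspace, $\widehat{\mathcal O}$ embeds in the ring of power series at $0$, and each of its elements is the $I$-adic sum of its homogeneous components.

The elements of $\m$ are nilpotent, so the entries of $(\ad x)^{\dim\g}$ lie in $I$. Hence the series $\exp(\ad x)$ converges in $\widehat{\mathcal O}$, and it defines a map from the formal neighborhood of $\m$ in $\g$ to the formal neighborhood of $M$ in $G$. This map restricts to an isomorphism $\m\to M$. Its Jacobian
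\[
J(x)=\det\frac{1-\exp(-\ad x)}{\ad x}
\]
is equal to $1$ on $\m$. So it is an isomorphism of formal neighborhoods.

This isomorphism matches the two connections defining $\Gamma$ and $\Gamma_0$, and it sends the vector fields of conjugation to the fields $\tau(\xi)$. A direct image under a closed embedding depends only on the formal neighborhood. We thus get an isomorphism $\exp^*:\Gamma\to\Gamma_0$, compatible with the differential operators on the two neighborhoods. Since $J^{1/2}\in1+I\widehat{\mathcal O}$ is invariant,
\[
\Phi=J^{1/2}\exp^*:\Gamma\to\Gamma_0
\]
is an isomorphism of $\g$-modules.

It remains to check that $\Phi$ is $Z$-linear on homology. Let $z$ be the operator on $G$ by which an element of $Z$ acts, written in exponential coordinates. Let $p$ be the operator with constant coefficients on $\g$ by which the same element acts. By Harish-Chandra \cite{HC2}, the radial part of $z$ is $\delta_G^{-1}\HC(p)\delta_G$, where $\delta_G=J^{1/2}\delta$ is the Weyl denominator. The radial part of $p$ is $\delta^{-1}\HC(p)\delta$. Therefore
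\[
u=J^{1/2}zJ^{-1/2}-p
\]
kills all invariant polynomials. It is an operator of finite order with coefficients in $\widehat{\mathcal O}$, and it commutes with $\tau(\g)$.

Write $u=\sum_ku_k$, with $u_k$ homogeneous of degree $k$ under the dilations of $\g$. Each $u_k$ lies in $D(\g)^G$ and kills $\C[\g]^G$, so $\HC(u_k)=0$. By Lemma \ref{homotopy}, each $u_k$ sends the cycles of $\Lambda^\bullet\g\otimes\Gamma_0$ to boundaries.

The coefficients of $u_k$ tend to zero $I$-adically, and every element of $\Gamma_0$ is killed by a power of $I$. So only finitely many $u_k$ are nonzero on a given cycle, and $u$ acts by zero on $H_\bullet(\g,\Gamma_0)$. Since $\Phi z=(p+u)\Phi$, the claim follows.

\medskip\noindent
\textbf{Step 3: the third isomorphism.} The module $\Gamma_0$ has one generator, and its relations say that this generator is killed by $-\partial_\xi-\chi(\xi)$ for $\xi\in\m$ and by the linear functions vanishing on $\m$. Consider the Fourier isomorphism $D(\g)\cong D(\g^*)=D(\g)$ that sends $-\partial_\xi$ to the linear function $\xi$. It preserves the fields $\tau(\xi)$. It turns $\Gamma_0$ into the direct image $\Delta_Y$ of $\mathcal O_Y$ under the inclusion of $Y=e+\m^\perp$ in $\g$, and it turns the action of $Z$ into multiplication by invariant functions. Since $\dim\g=n+2m$, we get
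\[
H_{i+m}(\g,\Gamma_0)\cong H^{n-i+m}(\g,\Delta_Y).
\]

Let $a':G\times\g\to\g$ be the adjoint action, and let $C^\bullet$ be the relative de Rham complex of $a'$ with coefficients in $\mathcal O_G\boxtimes\Delta_Y$. The group $G$ acts on it by left translations on the first factor. The vector fields $\xi^L+\tau(\xi)$ trivialize $\ker da'$ and are invariant. Hence $(C^\bullet)^G$ is the Chevalley--Eilenberg complex of $\Delta_Y$. As in Section \ref{Section 4}, the cohomology of $C^\bullet$ is a $D(\g)$-module, whose $G$-invariants are the joint kernel of $\tau(\g)$.

Let $a_Y$ be the restriction of $a'$ to $G\times Y$. By functoriality of direct images,
\[
C^\bullet[\dim\g]=a'_+(\mathcal O_G\boxtimes\Delta_Y)\cong(a_Y)_+\mathcal O_{G\times Y}.
\]
By Theorem \ref{GG theorem}, the formula $(g,\Ad(k)x)\mapsto((gk,x),k)$, for $k\in M$ and $x\in S$, defines an isomorphism $G\times Y\cong X\times M$. It turns $a_Y$ into the composition of the projection to $X$ with $a$. Thus $a_Y$ is smooth of relative dimension $\dim\g-m$. Since $M$ is an affine space, its relative de Rham cohomology is $\cH^\bullet$. We obtain isomorphisms of $D(\g)$-modules
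\[
H^{j+m}(C^\bullet)\cong\cH^j.
\]
Taking the joint kernel of $\tau(\g)$ and applying Lemma \ref{de Rham model}, we get isomorphisms of $Z$-modules $H^{j+m}(\g,\Delta_Y)\cong\HP^j(S)$. The case $j=n-i$ is the one we need.
\end{proof}

\end{document}
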